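\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Strata}{Strata}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The tropical mirror of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of B\"ohm's theorem that the tropical mirror
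construction reproduces the mirrors of Batyrev and of Batyrev and Borisov.
The support functions of a nef partition form one piecewise linear map. The
mirror polytope is the preimage of the unit cube under this map, and the
Bergman subcomplex is the fiber over $(1,\dots,1)$. Apart from basic toric
geometry the proof needs only Hensel's lemma.

We also determine exactly when the Gr\"obner cone has the shape asserted in
the original statement, and we show that the monomials omitted from the
tropical mirror are redundant to all orders.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

String theory predicts that a Calabi--Yau variety $X$ of dimension $d$ has a
mirror partner $X^\circ$ with $h^{p,q}(X)=h^{d-p,q}(X^\circ)$. For the quintic
threefold, Greene and Plesser \cite{GP} found the partner in a finite quotient
of $\PP^4$. Batyrev \cite{Ba} explained this example by the duality of
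reflexive polytopes, and Borisov \cite{Bo} extended the duality to nef
partitions, which describe complete intersections. In \cite{BB} they proved
the predicted relation for the stringy Hodge numbers.

B\"ohm's construction \cite{B1} starts instead from a degeneration $\X$ of $X$
inside a toric Fano variety $Y=\PP(\Delta)$. The family is given by an ideal
$I$, and its special fiber $X_0$ by a monomial ideal $I_0$. There are four
steps.
\begin{itemize}
\item Give the parameter $t$ weight $1$. The closure $\nabla(I)$ of the set of
weights $w$ with $\init_w(I)=I_0$ is a slice of a Gr\"obner cone. It defines
the ambient toric variety $Y^\circ$ of the mirror.
\item The faces of this polytope on which $\init_w(I)$ contains no monomial
form the Bergman subcomplex $B(I)$. The corresponding strata of $Y^\circ$ form
the mirror special fiber.
\item The arcs on $\X$ with valuation in a face $F$ of $B(I)$ tend to a
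stratum $\lim(F)$ of $X_0$, which we view as a face of $\Delta$.
\item The lattice points of the dual faces $\lim(F)^*$ are characters of the
torus of $Y^\circ$. They are used to deform the mirror special fiber.
\end{itemize}
The main theorem of \cite{B1}, stated there in Section 8.11, says that for a
complete intersection these steps give the degeneration of the Batyrev--Borisov
mirror. We reprove it as Theorem \ref{main}, together with the descriptions of
all four steps. The Pfaffian computations and the general mirror conjecture of
\cite{B1} are not discussed.

Our proof uses a single map. The support functions of the nef partition
combine to
\[
\varphi=(\varphi_1,\dots,\varphi_c)\colon N_\R\to\R^c_{\ge0},
\]
which is linear on the cones of the fan of $Y$ and sends every ray generator
to a unit vector. With $\one=(1,\dots,1)$, the mirror polytope is
$\{\varphi\le\one\}$ and the support of $B(I)$ is $\{\varphi=\one\}$. The
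faces of $B(I)$ are the slices of this fiber by the cones of the fan, and the
limit map returns the cone. Arcs over the fiber exist because a monomial
substitution turns the initial equations into $\lambda_j=\mathrm{const}$.

Most of the intermediate statements are known. B\"ohm states the properties of
$B(I)$, of the limit map and of two covering complexes in
\cite[Sections 8.6--8.11]{B1}, several of them without proof, and returns to
the theorem in \cite{B2}. The functions $\varphi_j$ are Borisov's. The
correspondence of faces is due to Gross \cite[Section 2]{Gr}, who proves it by
decomposing vertices and obtains the dimensions from chains of faces. He then
deduces that the cone over a face is cut out by $\varphi_1=\dots=\varphi_c$.
This is the closest precedent for our approach, in which such a description
comes first. Haase and Zharkov \cite{HZ} compare polyhedral subdivisions to
identify the complex with the bounded part of an intersection of tropical
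hypersurfaces. We borrow from them the word \emph{transversal} and the use of
the normal fan of a Minkowski sum. The passage to the tropicalization of a
general complete intersection is in Yamamoto \cite{Ya}, see also
\cite[Section 3]{GY}. The last four papers allow more general degenerations.
We use none of their results, and we reprove Borisov's duality on the way. The
argument needs no subdivision, no covering algorithm and no lifting theorem
from tropical geometry. The only genericity required is that the coefficients
at the vertices do not vanish.

Two points in the statement need care. Both concern the convention of
\cite{B1} that monomials lying in $I_0$ are deleted from the equations. On the
input side the deletion can remove a vertex of a Newton polytope, and then
$\nabla(I)$ is \emph{not} the Batyrev--Borisov polytope. We prove the equality
in exactly those cases in which it is true. If the polytope is read off from
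the equations before the deletion, the theorem holds for every nef partition.
On the output side, ``reduced'' must refer to the ideal of all monomials
vanishing on the mirror special fiber. This is the ideal which the construction
produces, and we show that nothing is lost by reducing with respect to it.

The paper is organized as follows. Each argument precedes the statement that
it proves.

\textbf{Section \ref{pre}} fixes notation and lists the standard facts used.

\textbf{Section \ref{bb}} introduces $\varphi$, the dual nef partition and the
associated degenerations.

\textbf{Section \ref{trop}} carries out the four steps and ends with the
theorem.

\textbf{Section \ref{red}} treats the two points above. The proof of the
theorem does not depend on it.

\section{Prerequisites}\label{pre}

\subsection{Polytopes and toric varieties}

Let $M$ and $N$ be dual lattices of rank $n$. For a polytope $P$ and a linear
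form $w$ put $\varphi_P(w)=-\min_{u\in P}\langle u,w\rangle$, and let
$\face_w(P)$ be the face where the minimum is attained. The function
$\varphi_P$ is convex and positively homogeneous. Both $\varphi_P$ and
$\face_w(P)$ are additive under Minkowski sums, and for $P=P_1+\dots+P_c$
\begin{equation}\label{mink}
\face_w(P)=\face_{w'}(P)\iff
\face_w(P_j)=\face_{w'}(P_j)\text{ for all }j.
\end{equation}
The dual of $P$ is $P^*=\{\varphi_P\le1\}$. If $0$ is interior to $P$, then
$F^*$ denotes the face of $P^*$ dual to a face $F$ of $P$.

Let $\Delta\subset M_\R$ be reflexive with normal fan $\Sigma$. We identify
the rays of $\Sigma$ with their primitive generators, which are the vertices
of $\Delta^*$. The variety $Y=\PP(\Delta)$ has torus $T$, affine charts
$U_\sigma$, orbits $O(\sigma)$, toric prime divisors $D_r$ and Cox ring
$S=\C[y_r\mid r\in\Sigma(1)]$. The character $u\in M$ is the Laurent monomial
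$x^u=\prod_r y_r^{\langle u,r\rangle}$. We identify the stratum
$\overline{O(\sigma)}$ with the face $\face_w(\Delta)$, where
$w\in\relint\sigma$. Its dual face is $\conv\sigma(1)$.

We use two facts about a Cartier divisor $D=\sum d_rD_r$, see
\cite[Chapters 3--6]{CLS}.
\begin{itemize}
\item[(T1)] The sections of $\mathcal O(D)$ on $U_\sigma$ are spanned by the
$x^u$ with $\langle u,r\rangle\ge-d_r$ for $r\in\sigma(1)$. Such a section is
nonzero on $O(\sigma)$ if and only if all these inequalities are equalities.
The inequalities for all rays define a polytope $\Delta_D$. Its lattice points
correspond to the monomials $x^u\prod y_r^{d_r}$ of degree $[D]$ in $S$.
\item[(T2)] If $D$ is nef, i.e., generated by global sections, then $\Delta_D$
is a lattice polytope, $\varphi_{\Delta_D}$ is linear on the cones of $\Sigma$,
and $\varphi_{\Delta_D}(r)=d_r$. Every lattice polytope $P$ with $\varphi_P$
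linear on the cones of $\Sigma$ arises in this way.
\end{itemize}

\subsection{Initial ideals and arcs}\label{arcs}

Given $w\in N_\R$, write $w=\sum\omega_r r$, give $y_r$ the weight $\omega_r$
and give $t$ the weight $1$. Then $x^u$ has weight $\langle u,w\rangle$. So for
$f\in S[t]$ homogeneous in the grading of $S$, the sum $\init_w(f)$ of the terms
of least weight depends only on $w$. For a homogeneous ideal $I$ these forms
generate $\init_w(I)$.

Let $K$ be the field of series in $t$ with complex coefficients, real
exponents and well-ordered support. It is complete, so Hensel's lemma holds:
a solution modulo the maximal ideal of a square system with invertible
Jacobian lifts to the valuation ring. An \emph{arc} is a point $a\in T(K)$. It
can be written as $a=t^wb$, where $w\in N_\R$ is its valuation and $b$ has
valuation $0$ and a constant term $\bar b\in T(\C)$.

Suppose $w\in\relint\sigma$. Then $\lim_{t\to0}a$ is the image of $\bar b$
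under the projection $T\to O(\sigma)$, which is trivial on the one-parameter
subgroups $\lambda\mapsto\lambda^r$ with $r\in\sigma(1)$. If $a$ is a zero of
$I$, then $\bar b$ together with $t=1$ is a zero of $\init_w(I)$. In that case
$\init_w(I)$ contains no monomial.

\section{The Batyrev--Borisov mirror and its degeneration}\label{bb}

\subsection{Dual nef partitions}

A \emph{nef partition} is a partition $\Sigma(1)=R_1\cup\dots\cup R_c$ into
nonempty sets such that the divisors $E_j=\sum_{r\in R_j}D_r$ are Cartier and
nef. Put
\[
\Delta_j=\Delta_{E_j},\qquad \nabla_j=\conv(\{0\}\cup R_j),\qquad
\nabla=\nabla_1+\dots+\nabla_c .
\]
Let $\varphi$ and $\psi$ be the maps with components
$\varphi_j=\varphi_{\Delta_j}$ and $\psi_j=\varphi_{\nabla_j}$. By (T2), for
$\sigma\in\Sigma$ and $\lambda_r\ge0$ we have
\begin{equation}\label{key}
w=\sum_{r\in\sigma(1)}\lambda_r r\quad\Longrightarrow\quad
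\varphi_j(w)=\sum_{r\in\sigma(1)\cap R_j}\lambda_r .
\end{equation}
In particular $\sum\varphi_j=\varphi_\Delta$, so $\Delta=\sum\Delta_j$.

If $\varphi(w)\le\one$, then grouping the terms of $w$ in \eqref{key} by parts
shows $w\in\nabla$. Conversely, $\varphi_j\le\delta_{ij}$ on $\nabla_i$ and
$\varphi_j$ is subadditive. Hence
\begin{equation}\label{cube}
\nabla=\{\varphi\le\one\},\qquad
\nabla^*=\conv(\Delta_1\cup\dots\cup\Delta_c),
\end{equation}
and $\nabla$ is reflexive. Let $\Sigma^\circ$ be its normal fan and let
$R_j^\circ$ be the set of vertices of $\nabla^*$ lying in $\Delta_j$.

A lattice point $v\ne0$ of $\Delta_j$ is negative on some ray of the complete
fan $\Sigma$. By the inequalities defining $\Delta_j$, such a ray lies in $R_j$
and the value is $-1$. So $\psi_i(v)=\delta_{ij}$. In particular $v$ determines
$j$, and the $R_j^\circ$ partition $\Sigma^\circ(1)$. By \eqref{mink} the
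$\psi_i$ are linear on the cones of $\Sigma^\circ$. So by (T2) this is a nef
partition, whose divisors $E_j^\circ$ have the polytopes $\nabla_j$. Applying
\eqref{cube} to it gives
\[
\sum_j\conv(\{0\}\cup R_j^\circ)=\conv(\nabla_1\cup\dots\cup\nabla_c)^*
=\Delta=\sum_j\Delta_j .
\]
Each summand on the left is contained in the corresponding one on the right,
so they are equal. Hence:

\begin{proposition}[Borisov]\label{borisov}
The $R_j^\circ$ form a nef partition for $Y^\circ=\PP(\nabla)$ with polytopes
of sections $\nabla_j$, and $\Delta_j=\conv(\{0\}\cup R_j^\circ)$. So the two
partitions play symmetric roles.
\end{proposition}

The Batyrev--Borisov mirror is cut out in $Y^\circ$ by general sections of the
$E_j^\circ$. We write $z_v$ for the Cox variables of $Y^\circ$ and
$\xi^\alpha=\prod_v z_v^{\langle v,\alpha\rangle}$ for its characters,
$\alpha\in N$.

\subsection{The degeneration of a nef partition}\label{deg}

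Put $m_j=\prod_{r\in R_j}y_r$ and
\[
f_j=m_j+tg_j,\qquad g_j=m_j\sum_{u\in\Delta_j\cap M}c_{j,u}x^u .
\]
The ideal $I=\langle f_1,\dots,f_c\rangle$ defines the degeneration
$\X\subset Y\times\operatorname{Spec}\C[t]$, and
$I_0=\langle m_1,\dots,m_c\rangle$ defines its special fiber $X_0$. For the
dual partition we write $m_j^\circ$ and $X_0^\circ$. A polynomial is
\emph{reduced} with respect to a monomial ideal if none of its monomials lies
in that ideal.

A cone of $\Sigma$ is \emph{transversal} if it has a ray in every $R_j$. These
cones correspond to the strata contained in $X_0$, which form a complex
$\Strata(X_0)$ of faces of $\Delta$. The points of $\relint\sigma$ are those
with a representation \eqref{key} in which all $\lambda_r>0$. Therefore
\begin{equation}\label{trans}
\sigma\text{ is transversal}\iff\relint\sigma\text{ meets }\varphi^{-1}(\one).
\end{equation}

Suppose that a character $x^u$ is regular on $U_\sigma$ and vanishes on the set
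$X_0\cap U_\sigma$. Then the face $\sigma\cap u^\perp$ misses some $R_j$, so
$x^u$ is a section of $\mathcal O(-E_j)$ on $U_\sigma$. Such characters span
the ideal of the set $X_0\cap U_\sigma$. Hence:

\begin{lemma}\label{reduced}
The scheme $X_0$ is reduced.
\end{lemma}

We shall refer to the following two conditions.
\begin{itemize}
\item[(G)] $c_{j,v}\neq0$ for all $j$ and all $v\in R_j^\circ$.
\item[(V)] $m_jx^v\notin I_0$ for all $j$ and all $v\in R_j^\circ$.
\end{itemize}
General sections $g_j$ satisfy (G). General $I_0$-reduced sections satisfy (G)
if and only if the partition satisfies (V). The monomial of a vertex of
$\Delta_j$ is nonzero at some torus fixed point, so (V) holds whenever $X_0$
contains all fixed points. This includes all hypersurfaces, and all complete
intersections of degrees at least $2$ in $\PP^n$.

\section{The tropical mirror construction for a nef partition}\label{trop}

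In this section we assume (G).

\subsection{The Gr\"obner cone and the polytope $\nabla$}

The term $tx^u$ of $f_j/m_j$ has weight
$1+\langle u,w\rangle\ge1-\varphi_j(w)$, with equality exactly for
$u\in\face_w(\Delta_j)$. Put
\[
\gamma_j^w=\sum_{u\in\face_w(\Delta_j)\cap M}c_{j,u}x^u .
\]
If $\varphi_j(w)>0$, then $\face_w(\Delta_j)$ does not contain $0$. So its
vertices lie in $R_j^\circ$, and by (G) it is the Newton polytope of
$\gamma_j^w$. Therefore
\begin{equation}\label{init}
\init_w(f_j)=
\begin{cases}
m_j & \text{if }\varphi_j(w)<1,\\
m_j(1+t\gamma_j^w) & \text{if }\varphi_j(w)=1,\\
m_j\,t\gamma_j^w & \text{if }\varphi_j(w)>1.
\end{cases}
\end{equation}

Buchberger's criterion for coprime lead terms says that
\begin{equation}\label{buch}
\init_w(f_j)=m_j\text{ for all }j\quad\Longrightarrow\quad\init_w(I)=I_0S[t].
\end{equation}
Since $t$ is a local variable, we recall the argument. It does not use (G).
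Write a homogeneous element $f\ne0$ of $I$ as $\sum h_jf_j$ with homogeneous
$h_j$, so that the least weight $\nu$ of a term of any $h_jm_j$ is maximal.
This is possible because $\nu$ is at most the weight of $\init_w(f)$, and only
finitely many monomials of a given degree have weight below a given bound. Let
$\bar h_jm_j$ be the part of weight $\nu$ of $h_jm_j$. If $\sum\bar h_jm_j=0$,
then $(\bar h_j)$ is a combination, homogeneous for degree and weight, of the
Koszul relations $m_je_i-m_ie_j$. Subtracting from $(h_j)$ the same combination
of the $f_je_i-f_ie_j$ would raise $\nu$. So
$\init_w(f)=\sum\bar h_jm_j\in I_0S[t]$.

Conversely, if $\varphi_j(w)\ge1$, then $\init_w(f_j)$ involves a monomial
$tm_jx^v$ with $v\in R_j^\circ$. Under (V) it follows that
$\init_w(f_j)\notin I_0S[t]$. Together with \eqref{cube} we obtain:

\begin{proposition}\label{cone}
The closure of $\{w\mid\init_w(f_j)=m_j\text{ for all }j\}$ is $\nabla$. If
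{\rm(V)} holds, then also $\nabla(I)=\nabla$.
\end{proposition}

\subsection{Arcs over $\nabla$}

Put $B=\varphi^{-1}(\one)$. For $w\in\nabla\setminus B$ the ideal $\init_w(I)$
contains one of the monomials $m_j$, by \eqref{init}.

Now let $w\in B$ and $w\in\relint\sigma$. By \eqref{trans} we can choose rays
$r_i\in\sigma(1)\cap R_i$ for $i=1,\dots,c$. For $u\in\face_w(\Delta_j)$ the
function $u+\varphi_j$ is linear and nonnegative on $\sigma$ and vanishes at
$w$. So it vanishes on $\sigma$, which gives
\begin{equation}\label{delta}
\langle u,r_i\rangle=-\delta_{ij}\qquad\text{for }u\in\face_w(\Delta_j).
\end{equation}
Take any $p$ in the dense open subset of $T(\C)$ where no $\gamma_j^w$
vanishes, and substitute $a=t^w\,p\,\lambda_1^{r_1}\cdots\lambda_c^{r_c}$. By
\eqref{delta},
\[
\lambda_j\cdot\frac{f_j}{m_j}(a)=\lambda_j+\gamma_j^w(p)+\varepsilon_j(\lambda),
\]
where $\varepsilon_j$ is a Laurent polynomial in $\lambda_1,\dots,\lambda_c$
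whose coefficients have positive valuation. Modulo the maximal ideal these $c$
expressions vanish at $\lambda_j=-\gamma_j^w(p)\in\C^*$, and their Jacobian is
the identity matrix. Hensel's lemma gives an arc on $\X$ with valuation $w$.
Its limit is the image of $p$ in $O(\sigma)$. With Section \ref{arcs} we
conclude:

\begin{proposition}\label{hensel}
For $w\in\nabla$ the following are equivalent: $w\in B$; $w$ is the valuation
of an arc on $\X$; $\init_w(I)$ contains no monomial. If
$w\in B\cap\relint\sigma$, the limits of the arcs on $\X$ with valuation $w$
form a dense subset of $O(\sigma)$.
\end{proposition}

\subsection{The Bergman subcomplex and the mirror special fiber}

Let $F$ be a face of $\nabla$ and $w\in\relint F$. Then
$F^*=\{u\in\nabla^*\mid\langle u,w\rangle=-1\}$, so
\begin{equation}\label{dual}
F^*\cap\Delta_j=
\begin{cases}
\face_w(\Delta_j) & \text{if }\varphi_j(w)=1,\\
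\emptyset & \text{if }\varphi_j(w)<1.
\end{cases}
\end{equation}
By \eqref{cube}, $F^*$ is the convex hull of these sets. By \eqref{init} it is
therefore the convex hull of the deformations occurring in the initial forms,
which is called $\operatorname{dual}(F)$ in \cite{B1}.

It follows that $w\in B$ if and only if $F^*$ has a vertex in every
$R_j^\circ$, that is, if and only if $F\in\Strata(X_0^\circ)$. This statement
involves only the two partitions, so it holds on both sides:
\begin{equation}\label{level}
\varphi^{-1}(\one)=\bigcup_{F\in\Strata(X_0^\circ)}F,\qquad
\psi^{-1}(\one)=\bigcup_{G\in\Strata(X_0)}G .
\end{equation}

The Bergman subcomplex $B(I)$ consists of the faces of $\nabla$ on whose
relative interior $\init_w(I)$ contains no monomial. The tropical construction
attaches to it the ideal
\[
I_0^\circ=\bigcap_{F\in B(I)}\langle z_v\mid v\text{ a vertex of }F^*\rangle .
\]
Proposition \ref{hensel}, \eqref{level} and Lemma \ref{reduced} for the dual
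partition give:

\begin{proposition}\label{bergman}
$B(I)=\Strata(X_0^\circ)$. The ideal $I_0^\circ$ is spanned by the monomials
vanishing on $X_0^\circ$, and it defines the same subscheme of $Y^\circ$ as
$\langle m_1^\circ,\dots,m_c^\circ\rangle$.
\end{proposition}

\subsection{The limit map}

For $F\in B(I)$ let $\lim(F)$ be the closure of the set of limits of arcs on
$\X$ with valuation in $\relint F$.

By \eqref{dual}, two points $w,w'\in B$ lie in the relative interior of the
same face of $\nabla$ if and only if $\face_w(\Delta_j)=\face_{w'}(\Delta_j)$
for all $j$. By \eqref{mink} this means that they lie in the relative interior
of the same cone of $\Sigma$. So the relative interiors of the faces of $B(I)$
are the nonempty sets $B\cap\relint\sigma$. By \eqref{trans} and \eqref{key},
\[
\sigma\longmapsto F=B\cap\sigma=\sum_j\conv(\sigma(1)\cap R_j)
\]
is then an isomorphism from the poset of transversal cones onto $B(I)$. As
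$\varphi$ is linear of rank $c$ on $\sigma$, we have $\dim F=\dim\sigma-c$.

By Proposition \ref{hensel}, $\lim(F)$ is the stratum of $\sigma$. As a face of
$\Delta$ it equals $\face_w(\Delta)=\sum_j\face_w(\Delta_j)$ for
$w\in\relint F$. Its dual face $\conv\sigma(1)$ meets $\nabla_j$ in
$\conv(\sigma(1)\cap R_j)$, by \eqref{key} and because $\varphi_i$ vanishes on
$\nabla_j$ for $i\ne j$. Hence:

\begin{proposition}\label{limit}
The map $\lim\colon B(I)\to\Strata(X_0)$ is an inclusion reversing bijection
with $\dim F+\dim\lim(F)=n-c$, and
\[
\lim(F)=\sum_j F^*\cap\Delta_j,\qquad F=\sum_j\lim(F)^*\cap\nabla_j .
\]
\end{proposition}

The first sum is the face called $\mu(F)$ in \cite{B1}. The summands in the two
formulas are the faces of the sheets of the two coverings considered there.

\subsection{The mirror equations and the comparison theorem}

Let $\Xi$ be the set of lattice points of the faces $\lim(F)^*$, $F\in B(I)$,
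and put $\Xi_j=\Xi\cap\nabla_j$. For $\alpha\in\Xi$ the entries of
$\varphi(\alpha)$ are nonnegative integers with sum $1$. So by \eqref{key} the
$\Xi_j$ partition $\Xi$. The \emph{tropical mirror} $\X^\circ$ of
\cite[Section 8.11]{B1} is given by
\begin{equation}\label{mirror}
f_j^\circ=m_j^\circ\Big(1+t\sum_{\alpha\in\Xi_j}c_\alpha\xi^\alpha\Big),
\qquad j=1,\dots,c,
\end{equation}
with general $c_\alpha$, where the factor $m_j^\circ$ clears the
denominators.\footnote{Using the least common denominator instead changes
nothing near $X_0^\circ$. Indeed, if the divisor of $v\in R_j^\circ$ meets
$X_0^\circ$, then $v\in F^*$ for some $F\in B(I)$. By \eqref{dual} and
\eqref{delta}, $z_v$ then occurs in the denominator of $\xi^{r_j}$ for a ray
$r_j\in\Xi_j$.}

The monomials of degree $[E_j^\circ]$ are the $m_j^\circ\xi^\alpha$ with
$\alpha\in\nabla_j\cap N$. Let $\tau\in\Sigma^\circ$ and $u\in\relint\tau$. The
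function $\alpha+\psi_j$ is linear and nonnegative on $\tau$. So by (T1),
$m_j^\circ\xi^\alpha$ is nonzero on $O(\tau)$ if and only if
$\langle u,\alpha\rangle=-\psi_j(u)$. Therefore
\begin{align*}
m_j^\circ\xi^\alpha\notin I_0^\circ
&\iff\langle u,\alpha\rangle=-1\text{ for some }u\in\psi^{-1}(\one)\\
&\iff\alpha\in G^*\text{ for some }G\in\Strata(X_0)\\
&\iff\alpha\in\Xi_j .
\end{align*}
The first step is \eqref{trans} for the dual partition. The second follows from
\eqref{level} and $\alpha\in\Delta^*$, taking for $G$ the face with
$u\in\relint G$. The third is Proposition \ref{limit}. Altogether we have
proved:

\begin{theorem}\label{main}
Let $\X$ be the degeneration of any nef partition, with coefficients satisfying
{\rm(G)}.
\begin{enumerate}
\item The closure of the set of weights selecting $m_j$ in every $f_j$ is the
Batyrev--Borisov polytope $\nabla$. If {\rm(V)} holds, it is the slice
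$\nabla(I)$ of the Gr\"obner cone.
\item The Bergman subcomplex $B(I)$ is the complex of strata of $X_0^\circ$,
and $I_0^\circ$ defines $X_0^\circ$.
\item The limit map is an inclusion reversing bijection from $B(I)$ onto the
complex of strata of $X_0$.
\item The equations of the tropical mirror are
$f_j^\circ=m_j^\circ+tg_j^\circ$, where $g_j^\circ$ is a general
$I_0^\circ$-reduced section of $E_j^\circ$.
\end{enumerate}
So the tropical mirror of $\X$ is the degeneration of the Batyrev--Borisov
mirror. For $c=1$ it is the degeneration of Batyrev's mirror.
\end{theorem}

\begin{example}
For two quadrics in $\PP^3$ take $R_1=\{e_1,e_2\}$ and
$R_2=\{e_3,-e_1-e_2-e_3\}$. Then $B(I)$ is a cycle whose vertices are the four
sums $r+r'$ with $r\in R_1$ and $r'\in R_2$, and $\Xi_j=R_j$. This agrees with
the computer output in \cite[Section 8.12.1]{B1}.
\end{example}

\section{Remarks on reduced equations}\label{red}

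\subsection{The condition on the vertices}

Take general $I_0$-reduced sections $g_j$, as in \cite[Section 8.1]{B1}. Then
$m_j$ is the only term of $f_j$ in $I_0S[t]$, so \eqref{buch} is an
equivalence. Hence $\nabla(I)=Q^*$, where $Q\subset\nabla^*$ is the convex hull
of $0$ and the exponents occurring in the $g_j/m_j$. We have $Q=\nabla^*$ if
and only if every vertex of $\nabla^*$ occurs. This gives:

\begin{proposition}
For general $I_0$-reduced sections, $\nabla(I)=\nabla$ holds if and only if the
nef partition satisfies {\rm(V)}.
\end{proposition}

The equality is asserted in \cite[Section 8.2]{B1} without this condition.

\begin{example}
In $\PP^3$ take $m_1=y_0$ and $m_2=y_1y_2y_3$. Reduced sections do not involve
$y_0$. So the weight of $y_0$ may be lowered arbitrarily, and $\nabla(I)$ is
unbounded. Condition (V) also fails for the K3 surfaces in $\PP^2\times\PP^2$
with $m_1=y_0y_0'$ and $m_2=y_1y_2y_1'y_2'$, because $m_1^2$ is the monomial of
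a vertex of $\Delta_2$.
\end{example}

\subsection{The monomials omitted from the mirror}

In part 4 of Theorem \ref{main} the ideal $I_0^\circ$ cannot always be replaced
by $\langle m_1^\circ,\dots,m_c^\circ\rangle$.

\begin{example}
Let $Y^\circ=\PP^1\times\PP^3$ with coordinates $s_i$ and $z_i$, and let
$m_1^\circ=s_0z_0$, $m_2^\circ=s_1z_1$, $m_3^\circ=z_2z_3$. The partition for
$Y$ satisfies (V): if $m_i$ divides $m_jx^v$, then $v+\Delta_i\subset\Delta_j$,
whereas the $\Delta_j$ are triangles spanning three different planes. The
monomial $z_0z_1$ is divisible by no $m_j^\circ$. It vanishes on $X_0^\circ$,
so it does not occur in $f_3^\circ$.
\end{example}

We show that such monomials are redundant. By symmetry we may work on $Y$. Let
the $g_j$ be arbitrary, and let $\X_k$ denote $\X$ modulo $t^k$. Put
$L_j=f_j/m_j$ and $L=L_1\cdots L_c$. These are units of $\C[M][[t]]$. Let
$D=\sum d_rD_r$ be Cartier and nef. Call $x^u$ \emph{standard} for $D$ if it is
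a global section of $\mathcal O(D)$ which does not vanish identically on $X_0$.
We test a section $h$ by expanding $h/L$. This is a formal residue, modelled on
the constant term expansion of periods used in \cite{BS}.

Suppose that $h\in H^0(Y,\mathcal O(D))[[t]]$ vanishes on $\X_k$, and that the
coefficient of $t^k$ in $h/L$ involves no standard monomial. On each chart
$U_\sigma$ write
\[
h\equiv\sum_jL_jh_j+t^ks_\sigma\pmod{t^{k+1}}
\]
with $h_j\in H^0(U_\sigma,\mathcal O(D-E_j))[t]$ and
$s_\sigma\in H^0(U_\sigma,\mathcal O(D))$. Let $\tau$ be a transversal face of
$\sigma$, and let $u\in M$ satisfy $\langle u,r\rangle=-d_r$ for all
$r\in\tau(1)$. On a ray $r\in\tau(1)\cap R_j$ all exponents of
$h_j/\prod_{i\ne j}L_i$ are greater than $-d_r$, so $x^u$ does not occur in
this series. Hence the coefficient of $x^u$ in $s_\sigma$ equals that of
$t^kx^u$ in $h/L$. It is therefore the same for all $\sigma\supset\tau$.

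If this coefficient were nonzero, the convex function $u+\varphi_{\Delta_D}$
would vanish on $\tau$ and be nonnegative on all cones containing $\tau$. These
cones form a neighborhood of $\relint\tau$. So the function would be
nonnegative everywhere and $x^u$ would be standard, contrary to assumption.
Thus $s_\sigma$ vanishes on $X_0\cap U_\sigma$. By Lemma \ref{reduced} it is a
sum of sections of the $\mathcal O(D-E_j)$, so $h$ vanishes on $\X_{k+1}$. By
induction on $k$, starting from $k=0$, we get:

\begin{lemma}\label{residue}
If $h/L$ involves no standard monomial modulo $t^k$, then $h$ vanishes on
$\X_k$.
\end{lemma}

We apply the lemma twice. Let $\Theta_j$ be the set of standard exponents for
$E_j$. These sets are disjoint and do not contain $0$. First take $D=E_j$ and
$h=1+\sum_{u\in\Theta_j}b_ux^u$. The absence of standard monomials from $h/L$
is a square linear system for the $b_u\in\C[[t]]$, whose matrix is the identity
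modulo $t$. Its solution satisfies $b_u\equiv tc_{j,u}$ modulo $t^2$. Modulo
$t^k$, the $c$ sections so obtained cut out a scheme which contains $\X_k$ and
has the same special fiber. The scheme $\X_k$ is flat over $\C[t]/(t^k)$,
because $Y$ is Cohen--Macaulay and $X_0$ has codimension $c$ at all its points.
So the two schemes are equal.

Secondly, suppose that $L_j=1+t\sum_{u\in\Theta_j}c_ux^u$, and put
$\Theta=\bigcup\Theta_j$. Let $D$ be the divisor of a monomial vanishing on
$X_0$, and assume that it is Cartier and nef. For
$h=1+t\sum_{u\in\Theta\cap\Delta_D}c_ux^u$ we have
\[
h/L\equiv1-t\sum_{u\in\Theta\setminus\Delta_D}c_ux^u\pmod{t^2}.
\]
No standard monomial occurs, so $h$ vanishes on $\X_2$. For $D=E_j$ we get back
$h=L_j$. On the mirror side the sets $\Theta_j$ become the $\Xi_j$, by Theorem
\ref{main}. Hence:

\begin{corollary}\label{allorders}
\leavevmode
\begin{enumerate}
\item For arbitrary sections $g_j^\circ$ of the $E_j^\circ$, the family defined
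by the $m_j^\circ+tg_j^\circ$ agrees modulo every power of $t$ with a family
\eqref{mirror} with $c_\alpha\in\C[[t]]$. Here $c_\alpha(0)$ is the coefficient
of $m_j^\circ\xi^\alpha$ in $g_j^\circ$, for $\alpha\in\Xi_j$.
\item Modulo $t^2$ the tropical mirror is cut out by the polynomials
\[
m+t\sum_{\alpha\in\Xi}c_\alpha\,\alpha(m).
\]
Here $m$ runs through the monomials in $I_0^\circ$ of nef Cartier degree, and
$\alpha(m)$ is $m\xi^\alpha$ if this is a polynomial and $0$ otherwise.
\end{enumerate}
\end{corollary}

\begin{remark}
Part 2 is the general recipe of \cite[Section 9.12]{B1}, which does not refer
to the partition, with a restriction on the degree of $m$. A restriction to
Cartier degrees appears in \cite{B2}, and some restriction is needed. In the
notation of \cite[Section 8.12.1]{B1}, the generators $y_1y_2y_3y_4$ and
$y_1y_3y_4y_5$ of $I_0^\circ$ give equations $f$ and $f'$ with
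$y_5f-y_2f'=ts_2y_3^2y_5y_7^2$. A family satisfying both is not flat along the
component $y_1=y_6=0$.
\end{remark}

\end{document}
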